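\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\suf}{\mathrm{suf}}

\begin{document}
\title{Disjointness and self-joinings of minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
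Every minimal system is shown to be a factor of a minimal self-joining of a
system which is disjoint from all weakly mixing minimal systems. In
particular, in topological dynamics the class $\cW^\perp$ is strictly larger
than its class of multipliers. More generally, an essentially free minimal
action of a countably infinite group has a minimal extension which is disjoint
from the same minimal systems, and which has a minimal self-joining with any
prescribed minimal factor. It follows that no non-degenerate class of minimal
homeomorphisms defined by disjointness from minimal systems is closed under
minimal joinings.
\end{abstract}

\maketitle

\section{Introduction}

All systems considered here are invertible. A {\it topological dynamical
system} (t.d.s.) $(X,T)$ consists of a non-empty compact metric space and a
homeomorphism of it. More generally, for a countably infinite group $G$, a
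{\it $G$-system} is an action of $G$ by homeomorphisms on such a space. A
{\it joining} of two systems $X$ and $Y$ is a closed invariant subset of
$X\times Y$ with full projections, and a {\it minimal joining} is a joining on
which the action is minimal. When $X=Y$ we speak of {\it self-joinings}. If
$X\times Y$ is the only joining, then $X$ and $Y$ are {\it disjoint}, written
$X\perp Y$.

\medskip

For a class $\cC$ of minimal systems, let $\cC^\perp$ be the class of minimal
systems disjoint from all members of $\cC$. A minimal system is a {\it
multiplier} of $\cC^\perp$ if each of its minimal joinings with a member of
$\cC^\perp$ lies in $\cC^\perp$. The multipliers form a subclass
$\cM(\cC^\perp)$ of $\cC^\perp$. The classical case is that of the class $\cW$
of weakly mixing minimal t.d.s. Furstenberg \cite{Fur67} proved that
$\cW^\perp$ contains the minimal distal systems. It contains also the larger
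class $\mathcal{PI}$ of proximal-isometric systems, and Glasner \cite{Gla80}
found a member of $\cW^\perp$ outside $\mathcal{PI}$. His method was to build
skew products which are disjoint from every minimal system disjoint from the
base. Later Glasner and Weiss \cite{GW89} showed that
$$\mathcal{PI}\subsetneq \cM(\cW^\perp)\subset \cW^\perp .$$
This leaves the question whether the last inclusion is an equality, that is,
whether $\cW^\perp$ is closed under minimal joinings.

\medskip

The parallel problem in ergodic theory is better understood. There the distal
systems form a proper subclass of $\cW^\perp$ \cite{GW89} and even of
$\cM(\cW^\perp)$ \cite{Gla94}, and Lema\'nczyk and Parreau \cite{LP03} proved
that $\cM(\cW^\perp)\neq\cW^\perp$. For recent work on multipliers of other
classes see \cite{BGR25, FMZ26}. In that setting the failure of closure has a
limit: a system disjoint from all weakly mixing systems has zero entropy, and
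so has any joining of such systems. Indeed, the ergodic systems of zero entropy
are those disjoint from all $K$-systems, so they form a class which is defined
by disjointness and is closed under ergodic joinings. As far as we know, the
topological question has remained open.

\medskip

In this paper we answer it negatively, and show that no such limit exists:
{\it every minimal t.d.s.\ is a factor of a minimal self-joining of a member of
$\cW^\perp$} (Theorem \ref{thm:W}). This is a special case of our main result
(Theorem \ref{thm:main}), which holds for all countably infinite groups. It
says that for any minimal $Y$ and any essentially free minimal $Z$, there is a
minimal extension $X$ of $Z$ which is disjoint from exactly the same minimal
systems as $Z$, and which has a minimal self-joining with $Y$ as a factor. The
following table lists what different choices of $Z$ give (see Section 5).

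\begin{table}[!h]
\caption{Systems $X$ with a minimal self-joining extending a given $Y$}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
group & base $Z$ & extension $X$ & Theorem\\
\hline
$\ZZ$ & adding machine & in $\cW^\perp$ & \ref{thm:W} (1)\\
\hline
$\ZZ$ & weakly mixing & weakly mixing & \ref{thm:W} (2)\\
\hline
$\ZZ$ & in $\cC^\perp$ & in $\cC^\perp$ & \ref{thm:class}\\
\hline
any & disjoint from $Y$ & disjoint from $Y$ & \ref{thm:self}\\
\hline
\end{tabular}
\end{center}
\end{table}

In particular, for $G=\ZZ$ a class $\cC^\perp$ is closed under minimal joinings
only if it consists of the one-point system or of all minimal systems (Theorem
\ref{thm:class}). If $Y$ has zero entropy, then the member of $\cW^\perp$ can
be taken with zero entropy (Theorem \ref{thm:entropy}). In the opposite
direction, a minimal t.d.s.\ which is disjoint from all weakly mixing systems,
including the non-minimal ones, is a multiplier of $\cW^\perp$ (Theorem
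\ref{thm:mult}). So the main result cannot be extended to disjointness from
non-minimal systems.

\medskip

A point of our system $X$ labels the elements of $G$ by vertices of finite
edge-colored graphs. Two points are joined when their labels are adjacent
everywhere and the colors of the edges spell the name of a point of $Y$. Each
graph is mapped to the preceding one by morphisms which the point of $Z$
selects. Two features of the graphs, obtained in Section 3, are essential: a
morphism can send a given vertex anywhere, and a vertex records a number of
colors which does not depend on how many colors there are. In Section 4 they
are used to drive every point of a suitable fiber into a given open set at
some time from a given syndetic set. This is what lifts disjointness from $Z$
to $X$.

\section{Preliminary}

\subsection{Basic definitions and notations}
We write $\ZZ$ and $\N$ for the integers and the positive integers. The letter
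$G$ stands for a countably infinite group with identity $1_G$, and a t.d.s.\ is
regarded as a $\ZZ$-system. The homeomorphism of any t.d.s.\ is denoted by $T$.
For a finite set $V$, the group acts on $V^G$ by $(gx)(h)=x(hg)$. A clopen
partition $\cP$ is always finite with non-empty atoms, and $\cP(y)$ is the atom
containing $y$.

\medskip

A $G$-system is {\it minimal} if all orbits are dense, and a point is {\it
minimal} if its orbit closure is minimal. A minimal $G$-system is {\it
essentially free} if some point has trivial stabilizer. For $G=\ZZ$ this just
means that it is infinite. An infinite minimal system has no isolated points.

\medskip

Let $H\subset G$ be finite and non-empty. A set $F\subset G$ is {\it
$H$-syndetic} if $F\cap Hg\ne\emptyset$ for all $g\in G$, and {\it syndetic} if
it is $H$-syndetic for some $H$. Right translates of an $H$-syndetic set are
$H$-syndetic. Put
$$N(x,U)=\{g\in G: gx\in U\}.$$
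If $x$ is a minimal point and $U$ is an open set meeting its orbit closure,
then $N(x,U)$ is syndetic.

\medskip

For a t.d.s.\ put $N(U,U')=\{n\in\ZZ: U\cap T^{-n}U'\neq\emptyset\}$, where
$U,U'$ are non-empty and open. The system is {\it weakly mixing} if any two
sets of this form intersect. In that case any finitely many of them have
infinite intersection \cite{Fur67}. Every weakly mixing t.d.s.\ is disjoint
from every minimal distal t.d.s.\ \cite{Fur67}, and a minimal t.d.s.\ which is
disjoint from all minimal distal t.d.s.\ is weakly mixing \cite{Pet70}.

\subsection{Factors and disjointness}
A {\it factor map} is an equivariant continuous surjection. A factor map
between minimal systems is {\it semi-open}, i.e., the image of a non-empty open
set has non-empty interior. Two minimal systems are disjoint if and only if
their product is minimal, and hence each class $\cC^\perp$ is closed under
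factors. For these facts see \cite{Aus88}. The next lemma is also standard
(compare \cite{AG77}), and we include the short argument.

\begin{lem}\label{lem:zero}
Every minimal $G$-system $Z$ has a zero-dimensional minimal extension
$\zeta:Z^*\to Z$ such that no proper closed subset of $Z^*$ is mapped onto $Z$.
If $S$ is minimal and $Z\perp S$, then $Z^*\perp S$.
\end{lem}

\begin{proof}
Take a countable $G$-invariant Boolean algebra of regular open subsets of $Z$
which contains a base, and let $Z^*$ be its Stone space. For an ultrafilter
$u\in Z^*$, the set $\bigcap_{O\in u}\overline O$ is a single point $\zeta(u)$,
and $\zeta$ is a factor map. The basic set $\{u:O\in u\}$ contains
$\zeta^{-1}(O)$. Thus every non-empty open subset of $Z^*$ contains a fiber,
and no proper closed set is mapped onto $Z$. In particular $Z^*$ is minimal.

Let $Z\perp S$ and let $J\subset Z^*\times S$ be non-empty, closed and
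invariant. It is mapped onto $Z\times S$. So for each $s\in S$ the closed set
$\{u:(u,s)\in J\}$ is mapped onto $Z$, and therefore equals $Z^*$.
\end{proof}

\subsection{Separated coverings}
For general groups we use two results of Glasner, Tsankov, Weiss and Zucker.
The first is called the separated covering property. It is equivalent to the
disjointness of $Y$ from $\{0,1\}^G$, for which see also \cite{Ber20}.

\begin{thm}\label{thm:gtwz}
{\rm (see \cite[Theorems 1.1, 1.2 and Section 2]{GTWZ21})} Let $Y$ be a minimal
$G$-system.
\begin{enumerate}
\item For every finite $E\subset G$ and every non-empty open $A\subset Y$ there
is a finite $\Lambda\subset G$ such that the sets $E\lambda$,
$\lambda\in\Lambda$, are pairwise disjoint and
$Y=\bigcup_{\lambda\in\Lambda}\lambda^{-1}A$.
\item There is a free minimal $G$-system disjoint from $Y$.
\end{enumerate}
\end{thm}

\begin{rem}
For $G=\ZZ$, statement (1) is elementary. Let $E$ lie in a block of $L$
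consecutive integers, and write $Y$ as a union of $T^L$-minimal sets
$Y_1,\ldots,Y_r$. Choose $i_p$ with $T^{i_p}Y_p\cap A\neq\emptyset$, and then
$M$ with $T^{i_p}Y_p\subset\bigcup_{0\le j<M}T^{-jL}A$ for all $p$. One can take
$\Lambda=\{i_p+(m_p+j)L: 1\le p\le r,\ 0\le j<M\}$, where the integers $m_p$
are far apart.
\end{rem}

\section{Colored graphs}

In this section we construct the finite graphs used later. No dynamics is
involved.

\subsection{Good graphs}
Let $W$ be a non-empty finite set, whose elements are called {\it colors}. A
{\it $W$-graph} is a non-empty finite set $V$ with symmetric relations
$\sim_w$, $w\in W$, such that for all $a\in V$ and $w\in W$ there is $b\in V$
with $a\sim_w b$. It is {\it simple} if $a\sim_w b$ and $a\sim_{w'}b$ imply
$w=w'$. Given $\theta:W\to W'$, a map $\phi$ from a $W$-graph to a $W'$-graph
is a {\it morphism over $\theta$} if $a\sim_w b$ implies
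$\phi(a)\sim_{\theta(w)}\phi(b)$. A morphism over the identity is called {\it
color-preserving}.

\medskip

The length of a word $u$ over $W$ is $|u|$, and $\suf_r(u)$ is the word formed
by its last $r$ letters. A {\it walk labeled by} $u=w_1\cdots w_j$ is a
sequence $a_0\sim_{w_1}a_1\sim_{w_2}\cdots\sim_{w_j}a_j$. A {\it tree map of
depth $\ell$ with root $a$} is a map $f$ from the words of length at most
$\ell$ to $V$ such that
$$f(\emptyset)=a \quad\text{and}\quad f(u)\sim_w f(uw)\quad
(|u|<\ell,\ w\in W).$$
Its {\it leaves} are the vertices $f(u)$, $u\in W^\ell$. If $r\le\ell$,
$\sigma:W^r\to V$ and $f(u)=\sigma(\suf_r(u))$ for all $u\in W^\ell$, then we
say that $f$ {\it ends in} $\sigma$.

Since all colors are available at each vertex, there is a walk with any given
label starting (or ending) at any given vertex. For the same reason, a walk
labeled by $u$, viewed as a map on the prefixes of $u$, extends to a tree map
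of any depth $\ell\ge|u|$. Tree maps can be {\it grafted}: attaching tree maps
of depth $\ell'$ at all leaves of a tree map of depth $\ell$ gives one of depth
$\ell+\ell'$.

\begin{de}
Let $V$ be a $W$-graph and $1\le r\le n$. A map $\sigma:W^r\to V$ is an {\it
$n$-funnel} if for all $a\in V$ and $\ell\ge n$ there is a tree map of depth
$\ell$ with root $a$ which ends in $\sigma$. We call $V$ {\it $n$-good} if
\begin{itemize}
\item[(G1)] for all $a,b\in V$ and every word $u$ with $|u|\ge n$ there is a
walk from $a$ to $b$ labeled by $u$;
\item[(G2)] $V$ has an $n$-funnel.
\end{itemize}
We call $V$ {\it good} if it is $n$-good for some $n$.
\end{de}

After composing with $\suf_r$, the funnel in (G2) may be assumed to be defined
on $W^n$.

\subsection{The graphs $\Gamma_n(W)$}
For $n\in\N$ we define a $W$-graph $\Gamma_n(W)$, which is a variant of the de
Bruijn graph. It is made of the following pieces.
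\begin{itemize}
\item For each $c\in W^{3n}$ there is a vertex $[c]$, called a {\it hub}.
\item For all $c,c'\in W^{3n}$ and $u\in W^{4n}$ there is a {\it bridge}. This
is a path from $[c]$ to $[c']$ labeled by $u$, whose interior vertices
$(c,c',u,i)$, $0<i<4n$, are new. The hubs and the bridges form the {\it core}.
\item For each vertex $\rho$ of the core and each $\ell\in\{4n,4n+1\}$ there is
a {\it tree}, with a new vertex $(\rho,\ell,u)$ for each word $u$ with
$0<|u|<\ell$. We put $(\rho,\ell,\emptyset)=\rho$, and
$(\rho,\ell,u)=[\suf_{3n}(u)]$ when $|u|=\ell$. The edges of the tree are
$(\rho,\ell,u)\sim_w(\rho,\ell,uw)$ for $|u|<\ell$ and $w\in W$.
\end{itemize}
The trees provide each vertex with neighbors of all colors. The graph is
simple. Indeed, two edges with the same endpoints could only arise between a
vertex $(\rho,\ell,u)$ with $|u|=\ell-1$ and a hub $[c]$, and there the color
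is the last letter of $c$.

\medskip

A vertex is described by a list of at most $14n$ colors together with data not
involving $W$, namely its kind and the numbers $i$, $\ell$, $|u|$ occurring in
it. We call these data its {\it shape}. Thus
\begin{equation}\label{eq:shape}
\Gamma_n(W)=\bigsqcup_{\kappa\in\Sigma_n}\{\kappa\}\times W^{d(\kappa)},
\qquad d(\kappa)\le 14n,
\end{equation}
where the finite set $\Sigma_n$ and the numbers $d(\kappa)$ do not depend on
$W$. For $\theta:W\to W'$, the map
$$\Gamma_n(\theta)(\kappa;w_1,\ldots,w_d)
=(\kappa;\theta(w_1),\ldots,\theta(w_d))$$
sends hubs to hubs, bridges to bridges and trees to trees. It is a morphism
$\Gamma_n(W)\to\Gamma_n(W')$ over $\theta$.

\begin{lem}\label{lem:good}
The graph $\Gamma_n(W)$ is good.
\end{lem}

\begin{proof}
Put $N=4n$ and $m=N^2+N$. Each vertex is the root of a tree map of depth at
most $N$ whose leaves are hubs: use its tree of depth $N$ if it lies in the
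core, and the remaining part of its own tree otherwise. Each integer not less
than $N^2$ is a non-empty sum of terms equal to $N$ or $N+1$. By repeatedly
grafting the trees attached to the hubs, we see that $c\mapsto[c]$ is an
$m$-funnel.

Now let $a,b$ be vertices and $|u|\ge 2m+N$. Write $u=u_1u_2u_3$ with
$|u_2|=N$ and $|u_1|,|u_3|\ge m$. By the funnel property there is a walk from
$a$ to a hub labeled by $u_1$, and a walk from $b$ to a hub labeled by the
reverse of $u_3$. These two hubs are connected by a bridge labeled by $u_2$.
Hence $\Gamma_n(W)$ is $(2m+N)$-good.
\end{proof}

\begin{prop}\label{prop:point}
Let $V$ be an $n$-good $W$-graph. Then for all $v\in\Gamma_n(W)$ and $b\in V$
there is a color-preserving morphism $\phi:\Gamma_n(W)\to V$ with $\phi(v)=b$.
\end{prop}

\begin{proof}
Fix an $n$-funnel $\sigma:W^n\to V$. Call a color-preserving map $\phi$ from
the core to $V$ {\it admissible} if $c\mapsto\phi([c])$ is a $3n$-funnel. By
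(G1), any $3n$-funnel $\psi:W^{3n}\to V$, viewed as a map on the hubs, extends
over each bridge, and so to an admissible map. By the funnel property an
admissible map extends over each tree, and so to a morphism. The choices made
on different bridges and on different trees do not interfere with each other.

We need a supply of funnels. Let $u_0$ be a word with $n\le|u_0|\le 2n$ and let
$b_0\in V$. For each $a\in V$, use (G1) to choose a tree map $f_a$ of depth
$2n$ with root $a$ and $f_a(u_0)=b_0$. Define
$$\psi_{u_0,b_0}(c'c'')=f_{\sigma(c')}(c'')\qquad
(c'\in W^n,\ c''\in W^{2n}).$$
Given a root and $\ell\ge3n$, take a tree map of depth $\ell-2n$ with this root
ending in $\sigma$, and graft the maps $f_a$ on it. The result ends in
$\psi_{u_0,b_0}$. So $\psi_{u_0,b_0}$ is a $3n$-funnel, and moreover
\begin{itemize}
\item[($*$)] for each root and each $\ell\ge 3n$, a tree map $f$ of depth
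$\ell$ ending in $\psi_{u_0,b_0}$ can be chosen with $f(u'u_0)=b_0$ for all
$u'\in W^{\ell-2n}$.
\end{itemize}
Taking $u_0=\suf_{2n}(c)$, we see that any hub $[c]$ is sent to any prescribed
vertex by some $3n$-funnel.

\medskip

We claim that if $v$ lies in the core, then some admissible map sends $v$ to
$b$. For hubs this has just been shown. Let $v=(c,c',u,i)$, and suppose that
$i\le 2n$. Choose a walk ending at $b$ and labeled by the first $i$ letters of
$u$, and let $a$ be its initial vertex. Take a $3n$-funnel $\psi$ with
$\psi(c)=a$. By (G1) the walk can be continued from $b$ to $\psi(c')$ along the
remaining letters of $u$. We map the bridge of $v$ to this walk and extend over
the other bridges arbitrarily. If $i>2n$, we argue in the same way from the end
$[c']$. This proves the claim.

\medskip

It remains to treat $v=(\rho,\ell,u)$ with $0<|u|<\ell$. Put $j=|u|$. In each of
the three cases below we choose an admissible map $\phi$ and define it on the
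tree of $v$. The other trees are then mapped arbitrarily.

\medskip

{\it Case 1: $j<n$.} Choose a walk labeled by $u$ ending at $b$, with initial
vertex $a$. By the claim there is an admissible $\phi$ with $\phi(\rho)=a$.
Extend the walk to a tree map of depth $j$. As $\ell-j\ge3n$, we can graft on
it tree maps of depth $\ell-j$ ending in $c\mapsto\phi([c])$.

\medskip

{\it Case 2: $n\le j\le\ell-n$.} Take an admissible $\phi$ with
$\phi([c])=\sigma(\suf_n(c))$. By (G1) there is a walk from $\phi(\rho)$ to $b$
labeled by $u$. Extend it to a tree map of depth $j$, and graft on it tree maps
of depth $\ell-j\ge n$ ending in $\sigma$.

\medskip

{\it Case 3: $j>\ell-n$.} Write $u=u'u_0$ with $|u'|=\ell-2n$. Then
$n<|u_0|<2n$. Take an admissible $\phi$ with $\phi([c])=\psi_{u_0,b}(c)$, and
apply ($*$) with root $\phi(\rho)$.

\medskip

In each case the tree map agrees with $\phi$ at the root and at the leaves, and
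it sends $u$ to $b$.
\end{proof}

\section{Extensions which lift disjointness}

In this section we prove the main result. In Subsections 4.1--4.4, $Y$ and $Z$
are zero-dimensional minimal $G$-systems and $Z$ is essentially free.

\subsection{Unavoidable patterns}
We first show that on a syndetic set one can place guesses so that every tuple
of points of $Y$ is guessed correctly at least once. This is close to the known
facts that a syndetic set is not an interpolation set for the algebra generated
by the minimal functions \cite{GW83, GTWZ21}, and that no non-trivial minimal
t.d.s.\ is syndetically independent \cite{HLY12}.

\begin{lem}\label{lem:trap}
Let $\cP$ be a clopen partition of $Y$, let $n\in\N$, and let $H\subset G$ be
finite and non-empty. Then there is a finite $E\subset G$ with the following
property. For every $H$-syndetic set $F$ there is a map $t:E\to\Gamma_n(\cP)$
such that, for all $\kappa\in\Sigma_n$ and $y_1,\ldots,y_{d(\kappa)}\in Y$,
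$$t(e)=\bigl(\kappa;\cP(ey_1),\ldots,\cP(ey_{d(\kappa)})\bigr)
\quad\text{for some } e\in E\cap F.$$
Every finite set containing $E$ has the same property.
\end{lem}

\begin{proof}
Call a finite set $E$ {\it $d$-large} if for every $H$-syndetic $F$ there is
$t_F:E\to\cP^d$ such that for all $y_1,\ldots,y_d\in Y$ we have
$t_F(e)=(\cP(ey_i))_{i\le d}$ for some $e\in E\cap F$. We show by induction
that $d$-large sets exist. The set $H$ is $0$-large.

Let $E$ be $d$-large. Choose a non-empty clopen $A\subset Y$ and
$\omega:E\to\cP$ such that $\cP(ey)=\omega(e)$ for all $y\in A$ and $e\in E$.
Let $\Lambda$ be given by Theorem \ref{thm:gtwz} (1). For an $H$-syndetic set
$F$ define
$$t(e\lambda)=\bigl(t_{F\lambda^{-1}}(e),\,\omega(e)\bigr)\in\cP^{d+1}
\qquad(e\in E,\ \lambda\in\Lambda).$$
This makes sense because the sets $E\lambda$ are disjoint. Given
$y_1,\ldots,y_{d+1}$, first choose $\lambda\in\Lambda$ with
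$\lambda y_{d+1}\in A$. Then choose $e\in E\cap F\lambda^{-1}$ with
$t_{F\lambda^{-1}}(e)=(\cP(e\lambda y_i))_{i\le d}$. We get $e\lambda\in F$ and
$t(e\lambda)=(\cP(e\lambda y_i))_{i\le d+1}$. So $E\Lambda$ is $(d+1)$-large.

If $E$ is $d$-large, then so is $Eg$, as one sees from the map
$eg\mapsto t_{Fg^{-1}}(e)$. Since $G$ is infinite, there are pairwise disjoint
sets $E_\kappa$, $\kappa\in\Sigma_n$, such that $E_\kappa$ is
$d(\kappa)$-large. By \eqref{eq:shape} their union is as required. For the last
statement, extend $t$ arbitrarily.
\end{proof}

\subsection{The construction}
Fix finite sets $H_0\subset H_1\subset\cdots$ with $1_G\in H_0$ and with union
$G$. We define clopen partitions $\cP_k$ of $Y$ and simple good $\cP_k$-graphs
$V_k$, starting from $\cP_0=\{Y\}$ and $V_0=\Gamma_1(\cP_0)$.

\medskip

At step $k\ge0$, pick $n_k$ such that $V_k$ is $n_k$-good. Let $\cH_k$ be the
set of color-preserving morphisms $\Gamma_{n_k}(\cP_k)\to V_k$. It is finite,
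and non-empty by Proposition \ref{prop:point}. We choose locally constant maps
$$\gamma_k:Z\to G,\qquad \tau_k:Z\to\cH_k,$$
and a clopen partition $\cP_{k+1}$ of $Y$ which refines $\cP_k$ and all
$g^{-1}\cP_k$ with $g\in\gamma_k(Z)$. For even $k$ these choices are specified
below. For odd $k$ they are arbitrary; this freedom is used only in Theorem
\ref{thm:entropy}. For $g\in\gamma_k(Z)$ define
$\theta_{k,g}:\cP_{k+1}\to\cP_k$ by
$$\theta_{k,g}(\cP_{k+1}(y))=\cP_k(gy)\qquad(y\in Y).$$
Put $V_{k+1}=\Gamma_{n_k}(\cP_{k+1})$, which is good by Lemma \ref{lem:good},
and
$$\phi_k^z=\tau_k(z)\circ\Gamma_{n_k}(\theta_{k,\gamma_k(z)}):
V_{k+1}\to V_k\qquad(z\in Z).$$
Thus $\phi_k^z$ is a morphism over $\theta_{k,\gamma_k(z)}$.

\medskip

Let $\tX$ be the set of all $x=(z,x_0,x_1,\ldots)\in Z\times\prod_{k\ge0}V_k^G$
such that
\begin{equation}\label{eq:def}
x_k(h)=\phi_k^{hz}\bigl(x_{k+1}(\gamma_k(hz)^{-1}h)\bigr)
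\qquad(k\ge0,\ h\in G),
\end{equation}
and put $\pi(x)=z$. The set $\tX$ is closed and invariant. Given $z$ and an
arbitrary $x_l$, formula \eqref{eq:def} determines $x_{l-1},\ldots,x_0$
continuously. So by compactness $\pi:\tX\to Z$ is onto.

Iterating \eqref{eq:def}, we obtain for $k\le l$
\begin{equation}\label{eq:iter}
x_k(h)=\phi_{k,l}^{hz}\bigl(x_l(q_{k,l}(hz)h)\bigr).
\end{equation}
Here $q_{k,k}(z)=1_G$, $\phi_{k,k}^z=\mathrm{id}$ and, with
$\bar z=q_{k,l}(z)z$,
$$q_{k,l+1}(z)=\gamma_l(\bar z)^{-1}q_{k,l}(z),\qquad
\phi^z_{k,l+1}=\phi^z_{k,l}\circ\phi_l^{\bar z}.$$
Both $q_{k,l}(z)$ and $\phi_{k,l}^z$ are locally constant in $z$, and they
depend only on the steps before step $l$.

\medskip

Now let $l$ be even. We make the following choices in order.
\begin{enumerate}
\item[(a)] Put $Q_l=\bigcup_{k\le l}q_{k,l}(Z)$, a finite set containing $1_G$.
Let $\cD_l$ be a clopen partition of $Z$ of mesh less than $1/(l+1)$, on whose
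atoms $q_{k,l}(z)$ and $\phi^z_{k,l}$ are constant for all $k\le l$.
\item[(b)] Let $E_l\supset Q_lH_l$ be given by Lemma \ref{lem:trap} for
$\cP_l$, $n_l$ and $H=Q_lH_l$.
\item[(c)] Put $\cO_l=\bigvee_{g\in Q_l^{-1}E_l}g^{-1}\cD_l$. Note that
$H_l\subset Q_l^{-1}E_l$. In particular $\cO_l$ refines $\cD_l$.
\item[(d)] For each $O\in\cO_l$ and each map $\eta:E_l\to\cH_l$ choose a
non-empty clopen set $B(O,\eta)\subset O$, in such a way that the sets
$eB(O,\eta)$ are disjoint for distinct triples $(e,O,\eta)$ with $e\in E_l$.
\item[(e)] On $eB(O,\eta)$ put $\gamma_l=e$ and $\tau_l=\eta(e)$. On the rest
of $Z$ let $\gamma_l=1_G$ and let $\tau_l$ be constant. Take $\cP_{l+1}$ of
mesh less than $1/(l+1)$.
\end{enumerate}
To see that (d) is possible, note that a free orbit meets each $O$ in an
infinite set. So we can pick points $z_{O,\eta}\in O$ of this orbit, one after
another, such that all the points $ez_{O,\eta}$ are distinct. Small clopen
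neighborhoods of the points $z_{O,\eta}$ will do.

By \eqref{eq:def} and (e), if $x\in\tX$ and $\pi(x)\in B(O,\eta)$, then
\begin{equation}\label{eq:tower}
x_l(e)=\eta(e)\bigl(\Gamma_{n_l}(\theta_{l,e})(x_{l+1}(1_G))\bigr)
\qquad\text{for all } e\in E_l.
\end{equation}

\subsection{Disjointness}
For a non-empty clopen $D\subset Z$, $k\ge0$ and $\beta\in V_k$, define the
{\it cylinder}
$$U(D,k,\beta)=\{x\in\tX:\pi(x)\in D,\ x_k(1_G)=\beta\}.$$
It is called {\it full} if $\pi$ maps it onto $D$. Observe that
$gx\in U(D,k,\beta)$ if and only if $g\pi(x)\in D$ and $x_k(g)=\beta$.

\begin{lem}\label{lem:full}
If an open subset of $\tX$ meets a minimal subset $M$ of $\tX$, then it
contains a full cylinder.
\end{lem}

\begin{proof}
Since $z$ and $x_k$ determine the lower coordinates continuously, the open set
contains a set of the form
$$U_0=\{x\in\tX:\pi(x)\in D_0,\ x_k|_H=\omega\}$$
which meets $M$, where $D_0$ is clopen and $H$ is finite. As $\pi|_M$ is
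semi-open, $\pi(U_0)$ has non-empty interior. Choose an even $l\ge k$ so large
that $H\subset H_l$ and some $O\in\cO_l$ is contained in $\pi(U_0)$. Let
$B=B(O,\eta)$, with any $\eta$.

For $h\in H$, the set $hB$ lies in one atom of $\cD_l$ by (c). Hence
$\phi^{hz}_{k,l}$ and $q_{k,l}(hz)h$ do not depend on $z\in B$, and the latter
element belongs to $Q_lH_l\subset E_l$. By \eqref{eq:iter} and
\eqref{eq:tower} there is a map $\xi:V_{l+1}\to V_k^H$ such that
$x_k|_H=\xi(x_{l+1}(1_G))$ for all $x\in\pi^{-1}(B)$. Since
$B\subset\pi(U_0)$,
$$B=\bigcup_{\beta\in\xi^{-1}(\omega)}\pi\bigl(U(B,l+1,\beta)\bigr).$$
One of these finitely many closed sets, say the one indexed by $\beta$,
contains a non-empty clopen set $D$. Then $U(D,l+1,\beta)$ is full and
contained in $U_0$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:key}
Let $U=U(D,k,\beta)$ be a full cylinder, let $z\in Z$, and let
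$F\subset N(z,D)$ be syndetic. Then there is $z'\in Z$ such that
$N(x,U)\cap F\neq\emptyset$ for every $x\in\tX$ with $\pi(x)=z'$.
\end{prop}

\begin{proof}
Choose an even $l\ge k$ so large that $F$ is $H_l$-syndetic and $D$ is a union
of atoms of $\cD_l$. The set
$$F'=\{q_{k,l}(gz)g: g\in F\}$$
is $Q_lH_l$-syndetic. Let $t:E_l\to\Gamma_{n_l}(\cP_l)$ be the map which Lemma
\ref{lem:trap} provides for $F'$.

For $e\in E_l\cap F'$ choose $g_e\in F$ with $q_{k,l}(g_ez)g_e=e$. Then
$g_e\in Q_l^{-1}E_l$ and $g_ez\in D$. Since $U$ is full, it contains a point
over $g_ez$. Applying \eqref{eq:iter} to this point with $h=1_G$, we find
$b_e\in V_l$ with $\phi_{k,l}^{g_ez}(b_e)=\beta$. By Proposition
\ref{prop:point} there is $\eta(e)\in\cH_l$ with
$$\eta(e)(t(e))=b_e.$$
Define $\eta$ arbitrarily on $E_l\setminus F'$. Let $O$ be the atom of $\cO_l$
containing $z$, and take any $z'\in B(O,\eta)$.

\medskip

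Let $\pi(x)=z'$. Write $x_{l+1}(1_G)=(\kappa;A_1,\ldots,A_d)$ with
$A_i\in\cP_{l+1}$, and pick $y_i\in A_i$. By the choice of $t$ there is
$e\in E_l\cap F'$ with
$$t(e)=\bigl(\kappa;\cP_l(ey_1),\ldots,\cP_l(ey_d)\bigr)
=\Gamma_{n_l}(\theta_{l,e})(x_{l+1}(1_G)).$$
Then $x_l(e)=b_e$ by \eqref{eq:tower}. Since $z,z'\in O$, the points $g_ez$ and
$g_ez'$ lie in the same atom of $\cD_l$. It follows that $g_ez'\in D$ and, by
\eqref{eq:iter},
$$x_k(g_e)=\phi_{k,l}^{g_ez}\bigl(x_l(q_{k,l}(g_ez)g_e)\bigr)
=\phi_{k,l}^{g_ez}(b_e)=\beta.$$
That is, $g_e\in N(x,U)\cap F$.
\end{proof}

\begin{prop}\label{prop:disj}
The system $\tX$ has a unique minimal subset $X$. If $S$ is a minimal
$G$-system and $Z\perp S$, then $X\perp S$.
\end{prop}

\begin{proof}
Let $M$ be a minimal subset of $\tX$, let $Z\perp S$, and let
$J\subset\tX\times S$ be non-empty, closed and invariant. We show that
$M\times S\subset J$. When $S$ is a single point this gives the uniqueness of
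$M$, and in general it gives the minimality of $M\times S$.

By Lemma \ref{lem:full} it is enough to check that $J$ meets $U\times A$
whenever $U=U(D,k,\beta)$ is full and $A\subset S$ is non-empty and open. Fix
any $(z,s)\in Z\times S$. Since $Z\times S$ is minimal, the set
$F=N((z,s),D\times A)$ is syndetic. Let $z'$ be given by Proposition
\ref{prop:key}. The image of $J$ in $Z\times S$ is the whole space, so there is
$x$ with $\pi(x)=z'$ and $(x,s)\in J$. For $g\in N(x,U)\cap F$ we have
$(gx,gs)\in J\cap(U\times A)$.
\end{proof}

\subsection{The self-joining}
Now we read the points of $Y$ from the colors.

\begin{prop}\label{prop:join}
There is a minimal self-joining of $X$ which is contained in
$\{(x,x'):\pi(x)=\pi(x')\}$ and has $Y$ as a factor.
\end{prop}

\begin{proof}
Let $J$ be the set of $(x,x',y)\in\tX\times\tX\times Y$ such that
$\pi(x)=\pi(x')$ and, for every $k$,
\begin{equation}\label{eq:adj}
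x_k(h)\sim_{\cP_k(hy)}x'_k(h)\qquad\text{for all } h\in G.
\end{equation}
It is closed and invariant. To see that it is non-empty, fix $z\in Z$, $y\in Y$
and $l\in\N$. Since $V_l$ is a $\cP_l$-graph, there are $x_l,x'_l\in V_l^G$
satisfying \eqref{eq:adj} for $k=l$. Define the lower coordinates by
\eqref{eq:def}. If $g=\gamma_k(hz)$, then $\phi_k^{hz}$ is a morphism over
$\theta_{k,g}$, and
$$\theta_{k,g}\bigl(\cP_{k+1}(g^{-1}hy)\bigr)=\cP_k(hy).$$
So \eqref{eq:adj} passes from $k+1$ to $k$, and it holds for all $k\le l$.
Letting $l\to\infty$, we get $J\ne\emptyset$ by compactness.

Let $J_0$ be a minimal subset of $J$. Its first two projections are minimal
subsets of $\tX$, so both equal $X$, and its third projection is $Y$. The
graphs $V_k$ are simple, so by \eqref{eq:adj} the pair $(x,x')$ determines
$\cP_k(y)$ for every $k$, and hence determines $y$. Therefore the projection of
$J_0$ to $X\times X$ is injective. Its image is a minimal self-joining of $X$
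isomorphic to $J_0$, which has $Y$ as a factor.
\end{proof}

\subsection{The main theorem}
Putting the pieces together, we obtain the following result.

\begin{thm}\label{thm:main}
Let $G$ be a countably infinite group, and let $Y$ and $Z$ be minimal
$G$-systems with $Z$ essentially free. Then there are a zero-dimensional
minimal $G$-system $X$ and a factor map $\pi:X\to Z$ such that
\begin{enumerate}
\item for every minimal $G$-system $S$, we have $X\perp S$ if and only if
$Z\perp S$;
\item $Y$ is a factor of a minimal self-joining of $X$ contained in
$\{(x,x'):\pi(x)=\pi(x')\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y^*$ and $Z^*$ be given by Lemma \ref{lem:zero}. Then $Z^*$ is essentially
free. Carry out the construction for $Y^*$ and $Z^*$, and let $\pi$ be the
composition $X\to Z^*\to Z$. If $Z\perp S$, then $Z^*\perp S$, and so
$X\perp S$ by Proposition \ref{prop:disj}. The converse holds because $Z$ is a
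factor of $X$. Statement (2) follows from Proposition \ref{prop:join}.
\end{proof}

For abelian groups, statement (1) has a stronger form in terms of the induced
action on the hyperspace $K(X)$ of non-empty closed subsets of $X$.

\begin{prop}\label{prop:hyper}
Let $G$ be abelian and let $\pi:X\to Z$ be the extension constructed above. If
$K\in K(X)$ and $\pi(K)=Z$, then $X$ belongs to the orbit closure of $K$ in
$K(X)$.
\end{prop}

\begin{proof}
The set $K$ is mapped onto $Z^*$ by Lemma \ref{lem:zero}, so we may assume that
$Z=Z^*$. Let $K'$ be a minimal point in the orbit closure of $K$. Then
$\pi(K')=Z$. Suppose that $K'\neq X$. By Lemma \ref{lem:full}, $K'$ misses some
full cylinder $U=U(D,k,\beta)$. There is $z\in Z$ such that $(K',z)$ is a
minimal point. As $G$ is abelian, all the points $(K',gz)$ are minimal, so we
may take $z\in D$. Then $F=\{g: gK'\cap U=\emptyset,\ gz\in D\}$ is syndetic.
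No point of $K'$ enters $U$ at a time in $F$, and $K'$ meets every fiber. This
contradicts Proposition \ref{prop:key}.
\end{proof}

\section{Classes defined by disjointness}

In this section we apply Theorem \ref{thm:main}. Except in Theorem
\ref{thm:self}, the acting group is $\ZZ$.

\subsection{Weak mixing}
We begin with the question discussed in the introduction.

\begin{thm}\label{thm:W}
Let $Y$ be a minimal t.d.s. Then
\begin{enumerate}
\item $Y$ is a factor of a minimal self-joining of some $X\in\cW^\perp$;
\item $Y$ is a factor of a minimal self-joining of some $X\in\cW$.
\end{enumerate}
In particular, $\cW^\perp$ is not closed under minimal self-joinings, and
$\cM(\cW^\perp)\neq\cW^\perp$.
\end{thm}

\begin{proof}
For (1), apply Theorem \ref{thm:main} with $Z$ the dyadic adding machine. It is
distal, so it lies in $\cW^\perp$, and then so does $X$. For (2), let $Z$ be a
non-trivial member of $\cW$. Then $X$ is disjoint from all minimal distal
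systems, and hence is weakly mixing.

Finally, take in (1) a non-trivial $Y\in\cW$. A system having $Y$ as a factor
is not disjoint from $Y$, so the self-joining does not belong to $\cW^\perp$.
\end{proof}

\subsection{General classes}
Weak mixing plays no special role in the last theorem.

\begin{thm}\label{thm:class}
Let $\cC$ be a class of minimal t.d.s.\ such that $\cC^\perp$ contains a
non-trivial system. Then every minimal t.d.s.\ is a factor of a minimal
self-joining of a member of $\cC^\perp$. If in addition $\cC^\perp$ is closed
under minimal self-joinings, then it is the class of all minimal t.d.s.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} it suffices to find an infinite system in
$\cC^\perp$. If the given non-trivial system is finite, then $\cC^\perp$
contains the rotation on $\ZZ/p\ZZ$ for some prime $p$. Let $S\in\cC$ and
$j\in\N$. The $T^{p^j}$-minimal subsets of $S$ form a clopen partition. They
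are cyclically permuted by $T$, and their number divides $p^j$. Since
$\ZZ/p\ZZ$ is not a factor of $S$, this number is $1$, and so
$S\times\ZZ/p^j\ZZ$ is minimal. Passing to the inverse limit, we see that the
$p$-adic adding machine belongs to $\cC^\perp$.

The second statement follows because $\cC^\perp$ is closed under factors.
\end{proof}

\begin{rem}
The minimal systems of zero entropy are closed under factors and minimal
joinings. By Theorem \ref{thm:class}, neither this class nor any other proper
subclass of the minimal t.d.s.\ with these two closure properties contains a
non-trivial class of the form $\cC^\perp$. This is in contrast with the
description of zero entropy in ergodic theory by disjointness from $K$-systems.
\end{rem}

For arbitrary groups we have the following.

\begin{thm}\label{thm:self}
Let $G$ be a countably infinite group. Then every minimal $G$-system $Y$ is a
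factor of a minimal self-joining of a minimal $G$-system disjoint from $Y$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:main} to the system $Z$ given by Theorem
\ref{thm:gtwz} (2).
\end{proof}

\subsection{Zero entropy}
Next we use the odd steps of the construction to control the topological
entropy $h$.

\begin{thm}\label{thm:entropy}
Let $Y$ and $Z$ be minimal t.d.s., where $h(Y)=0$ and $Z$ is infinite and
zero-dimensional. Then the system $X$ in Theorem \ref{thm:main} can be chosen
with $h(X)=h(Z)$. Consequently, a minimal t.d.s.\ has zero entropy if and only
if it is a factor of a minimal self-joining of a zero entropy member of
$\cW^\perp$.
\end{thm}

\begin{proof}
Every t.d.s.\ of zero entropy is a factor of a subshift of zero entropy
\cite{BFF02}. Passing to a minimal subset, we may assume that $Y$ is
zero-dimensional. We carry out the construction of Subsection 4.2 for $Y$ and
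$Z$, with the following choices at each odd step $k$.

Let $m\in\N$. There is a non-empty clopen set $B\subset Z$ whose first return
times lie in $[m,2m)$. To get it, take a Kakutani--Rokhlin partition with all
heights at least $m$, and cut its columns into pieces with heights in $[m,2m)$.
Let $\tau_k$ be constant, and put
$$\gamma_k(z)=\min\{j\ge0:T^{-j}z\in B\},\qquad
\cP_{k+1}=\bigvee_{j=0}^{2m-1}T^{-j}\cP_k.$$
By \eqref{eq:shape}, $|V_{k+1}|\le|\Sigma_{n_k}|\cdot|\cP_{k+1}|^{14n_k}$. Here
$n_k$ does not depend on $m$, and $\frac1m\log|\cP_{k+1}|\to0$ as $m\to\infty$
because $h(Y)=0$. We fix $m$ with $\frac1m\log|V_{k+1}|<\frac1k$.

Let $\tX_k$ be the image of $\tX$ in $Z\times V_k^{\ZZ}$. By \eqref{eq:def},
for a given $z$ the word $x_k|_{[0,L)}$ is determined by the values of
$x_{k+1}$ at no more than $L/m+2$ times, all of which are visits of $z$ to $B$.
So each fiber of $\tX_k\to Z$ has entropy at most $1/k$. The entropy of an
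extension is at most that of the base plus the supremum of the entropies of the
fibers \cite[Theorem 17]{Bow71}. Hence $h(\tX_k)\le h(Z)+1/k$ for odd $k$. As
$\tX$ is the inverse limit of the systems $\tX_k$, we obtain
$h(Z)\le h(X)\le h(\tX)\le h(Z)$.

For the last statement, take $Z$ to be the dyadic adding machine, and recall
that zero entropy passes to joinings and factors.
\end{proof}

\subsection{Non-minimal systems}
Finally we show that the situation changes when non-minimal weakly mixing
systems are admitted. The proof uses the subshift of independence sets of a
tuple of open sets, as in \cite{HLY12}.

\begin{thm}\label{thm:mult}
If a minimal t.d.s.\ $X$ is disjoint from every weakly mixing t.d.s., minimal
or not, then $X\in\cM(\cW^\perp)$.
\end{thm}

\begin{proof}
Let $M$ be a minimal joining of $X$ with some $X'\in\cW^\perp$, and let
$Y\in\cW$. Suppose that $J$ is a non-empty proper closed invariant subset of
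$M\times Y$. As $M$ is minimal, $J$ contains no set of the form
$\{(x,x')\}\times Y$. Fix $x_0\in X$. By the compactness of $X'$ there are an
open neighborhood $U$ of $x_0$, an open cover $O_1,\ldots,O_r$ of $X'$ and
non-empty open sets $A_1,\ldots,A_r\subset Y$ such that
\begin{equation}\label{eq:miss}
J\cap(U\times O_i\times A_i)=\emptyset\qquad(1\le i\le r).
\end{equation}

Call a finite set $I\subset\ZZ$ {\it independent} if the open set
$A(\alpha)=\bigcap_{n\in I}T^{-n}A_{\alpha(n)}$ is non-empty for every
$\alpha:I\to\{1,\ldots,r\}$. Let $\Omega\subset\{0,1\}^{\ZZ}$ consist of the
indicator functions of the sets all of whose finite subsets are independent. It
is a subshift containing $1_{\emptyset}$ and $1_{\{0\}}$.

We check that $\Omega$ is weakly mixing. Let $C,C'$ be non-empty cylinder sets
of $\Omega$ on the coordinates $[-L,L]$, and let $I,I'\subset[-L,L]$ be the
supports of the corresponding words. Suppose that $|n|>2L$ and that
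$n\in N(A(\alpha),A(\alpha'))$ for all $\alpha$ defined on $I$ and all
$\alpha'$ defined on $I'$. Then $I\cup(I'+n)$ is independent, and so
$n\in N(C,C')$. Since $Y$ is weakly mixing, one $n$ satisfies these finitely
many conditions for any two given pairs $(C,C')$. So $\Omega$ is weakly mixing.

Consider the closed invariant set
$$R=\{(x,\omega)\in X\times\Omega: T^nx\notin U
\text{ whenever }\omega(n)=1\}.$$
It contains $X\times\{1_\emptyset\}$ and does not contain $(x_0,1_{\{0\}})$. We
claim that it projects onto $\Omega$. By compactness it suffices to consider
$\omega=1_I$ with $I$ finite. Fix $x'\in X'$, choose $\alpha$ with
$T^nx'\in O_{\alpha(n)}$ for $n\in I$, and take $y\in A(\alpha)$. Since
$X'\times Y$ is minimal, there is $x$ with $(x,x',y)\in J$. By \eqref{eq:miss}
we have $T^nx\notin U$ for all $n\in I$, which proves the claim. Thus $R$ is a
proper joining of $X$ and $\Omega$, a contradiction.
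\end{proof}

\begin{rem}
Let $Z$ be the dyadic adding machine and let $Y\in\cW$ be non-trivial. A system
$X$ satisfying (1) and (2) of Theorem \ref{thm:main} is not a multiplier of
$\cW^\perp$. By Theorem \ref{thm:mult} it fails to be disjoint from some weakly
mixing t.d.s., although $Z$ is disjoint from all of them. Hence the minimality
of $S$ cannot be dropped from Theorem \ref{thm:main} (1).
\end{rem}

The two copies of $X$ in our joinings share the factor $Z$, so the construction
does not decide the following.

\begin{ques}
Let $X_1,X_2\in\cW^\perp$ be disjoint. Does $X_1\times X_2$ belong to
$\cW^\perp$?
\end{ques}

\end{document}
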